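# Exact dissipative soliton resonance in normal and anomalous dispersion regimes

Claude

*Autonomous unpublished manuscript*

## Abstract

We study dissipative soliton resonance (DSR) in the full cubic–quintic complex Ginzburg–Landau equation (CGLE), without the adiabatic approximation. We prove that the point where the known exact front comes to rest is a limit of single-hump dissipative solitons (DSs) of every sufficiently large energy, provided explicit algebraic inequalities hold. These inequalities contain no small parameter, apply to normal and anomalous group-delay dispersion (NGD and AGD), and are sharp apart from the cases of equality.

For weak dissipation in AGD, the threshold of the normalized quintic self-phase modulation (SPM) is exactly $\tilde\chi=3/4$, below the value $\tilde\chi=1$ of the adiabatic theory. The resonance predicted on the line $1+C\tilde\chi=0$ at vanishing net loss is absent for single-hump DSs. For finite dissipation, DSR in AGD needs no quintic SPM.

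Finally, we obtain the logarithmic energy law with its exact coefficient, a two-line limiting spectrum, and a two-scale coherence function that requires no spectral window.

## 1. Introduction

A DS is sustained by a balance of gain, loss, dispersion and nonlinearity, and it is the basic pulse of a mode-locked laser [1]. Near special parameter values, its energy grows without bound while its peak power stays clamped. This effect, DSR, was identified by simulations and reduced models of the CGLE, first in NGD [2] and then in AGD [3].

Kalashnikov, Sorokin, Rudenkov and Sorokina [4] extended the adiabatic theory of strongly chirped DSs [5] to both signs of dispersion. They place the AGD resonance on the line $1+C\tilde\chi=0$ and conclude that it requires $\tilde\chi>1$ (the notation is recalled in Sec. 4). The recent review [6] retains this picture. The criterion rests on the adiabatic and stationary-phase approximations.

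Another line of work treats a wide pulse as two fronts. Van Saarloos and Hohenberg [7] found an exact front and conjectured, with numerical support, that it controls the competition between pulses and spreading fronts. The idea of seeking wide pulses near its rest point comes from their work and from the perturbation theories [8,9]. The closest proofs known to us concern nearly real coefficients [10] or the nearly conservative equation [11]. The explicit flat-top pulses of Ref. [12] require an additional constraint on the coefficients.

In the present work, we determine when the rest point is a resonance, for coefficients of arbitrary size. The two main ingredients are a proof that the front is transversal and an optimal barrier for the pulse center. We then derive the sharp AGD threshold and the coherence function. All results concern the existence of stationary pulses. Dynamical stability is not addressed.

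## 2. Stationary CGLE and its exact front

We use the CGLE in the form of Ref. [4], with $P=|a|^2$, $\alpha>0$ and $\kappa\zeta>0$:

$$
a_z=-\sigma a+(\alpha-i\beta)a_{tt}+(\kappa+i\gamma)Pa-(\kappa\zeta+i\chi)P^2a. \tag{1}
$$

Here $\sigma$ is the net loss, $\alpha$ is the spectral filtering, and $\beta$ is the dispersion ($\beta<0$ in AGD). The pairs $\kappa,\zeta$ and $\gamma,\chi$ describe self-amplitude and self-phase modulation. The substitution $a=u(t)e^{-iqz}$ gives $u''=f(P)u$, where $f=f_1+if_2=c_0+c_1P+c_2P^2$ and

$$
c_0=\frac{\sigma-iq}{\alpha-i\beta},\qquad c_1=-\frac{\kappa+i\gamma}{\alpha-i\beta},\qquad c_2=\frac{\kappa\zeta+i\chi}{\alpha-i\beta}. \tag{2}
$$

By a *DS* we mean an even, decaying solution with $P'>0$ for $t<0$. Its energy is $E=\int P\,dt$. A *DSR point* is a limit of parameter sets (including $q$) whose DSs have bounded peak powers and exceed a fixed positive power on intervals of diverging length.

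Put $w=u'/u=k+i\Omega$, $j=P\Omega$ and $Y=Pk^2$. Then

$$
P'=2kP,\qquad w'=f(P)-w^2,\qquad j'=Pf_2. \tag{3}
$$

Where $k>0$, we can use $P$ as the independent variable:

$$
Y_P=f_1+\frac{j^2}{P^2},\qquad j_P=\frac{f_2}{2k}. \tag{4}
$$

Differentiating $P''=2f_1P+2|u'|^2$ gives

$$
P'''=G(P)P'+4f_2j,\qquad G=\frac2P\,(P^2f_1)_P. \tag{5}
$$

The equilibria of (3) with $P>0$ are plane waves, with $k=0$ and $f(P)=-\Omega^2$. Their eigenvalues solve

$$
\lambda^3-G\lambda-4j\,\partial_Pf_2=0. \tag{6}
$$

If $c_0\notin(-\infty,0]$, every solution decaying as $t\to-\infty$ lies on the one-dimensional unstable manifold of $(P,w)=(0,\sqrt{c_0})$. We call this manifold the *tail*.

**The front at rest** [7]. Since $c_2\notin(-\infty,0]$, we can write $c_2=h^2(1+id)(3+id)$ with $h>0$:

$$
12h^2=2\operatorname{Re}c_2+\sqrt{4(\operatorname{Re}c_2)^2+3(\operatorname{Im}c_2)^2},\qquad d=\frac{\operatorname{Im}c_2}{4h^2}. \tag{7}
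$$

Define real numbers $k_0,\Omega_0,\sigma_*,q_*$ by

$$
2k_0+i\Omega_0=-\frac{c_1}{2h(1+id)},\qquad \sigma_*-iq_*=(\alpha-i\beta)(k_0+i\Omega_0)^2. \tag{8}
$$

At $(\sigma_*,q_*)$, substitution shows that the line $w=k_0+i\Omega_0-h(1+id)P$ is invariant under (3). For $k_0>0$, it joins the vacuum to the plane wave with power $P_*=k_0/h$ and frequency $\Omega_*=\Omega_0-dk_0$. We set

$$
\omega=\Omega_*/k_0,\qquad \nu=\omega(\omega-d).
$$

**Scaled variables.** Measure $P$ in units of $P_*$ and $t$ in units of $1/k_0$. The front becomes $w^*=1-P+i\Omega^*(P)$, where $\Omega^*(P)=\omega+d(1-P)$, and

$$
f=(P-1)(3P-1)-\Omega^*(P)^2+2i(1-P)(\omega+d-2dP)+\delta. \tag{9}
$$

The complex detuning is $\delta=[\sigma-\sigma_*-i(q-q_*)]/[k_0^2(\alpha-i\beta)]$. At the end point $N_0$ of the front, $G=4-4\nu$, and Eq. (6) has the roots

$$
-2,\qquad \lambda_\pm=1\pm\sqrt{1-4\nu}. \tag{10}
$$

Complex conjugation reverses the signs of $\omega$ and $d$, so we take $\omega>0$ in the proofs.

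## 3. DSR for arbitrary dissipation

Consider the conditions

$$
\begin{aligned}
&\text{(A1)}\quad k_0>0,\\
&\text{(A2)}\quad 0<\omega(\omega-d)<1/4,\\
&\text{(A3)}\quad \omega d\le0\quad\text{or}\quad(\omega-d)(3\omega+d)>d^2(\omega+d)^2 .
\end{aligned}
$$

**Resonance criterion.** *Fix $\alpha,\beta,\gamma,\kappa,\zeta,\chi$ satisfying* (A1)–(A3). *For every sufficiently large $E$, there are $\sigma_E,q_E$ for which Eq. (1) has a DS of energy $E$. As $E\to\infty$, they converge to the point (8), which is a DSR point, and*

$$
E=\frac{2+o(1)}{h\,(1-\sqrt{1-4\nu})}\,\ln\frac1{|\sigma_E-\sigma_*|+|q_E-q_*|}. \tag{11}
$$

*Conversely, assume* (A1). *The point (8) is not a DSR point if $\nu<0$, if $\nu>1/4$, or if $0<\nu\le1/4$, $\omega d>0$ and the last inequality of* (A3) *is strictly reversed.*

The converse is proved in Appendix A. We prove existence in five steps, using the scaled variables.

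**(i) Transversality of the front.** The hyperbolic point $N_0$ continues to a plane wave $N_\delta$, on which $P=P_\delta$ and $j=j_\delta$. Let $W^u(\delta)$ and $W^s(\delta)$ be the values of $w$ at $P=1/2$ on the tail and on the stable manifold of $N_\delta$. The mismatch $M=W^s-W^u$ is smooth, and $M(0)=0$. We claim that its real derivative $DM(0)$ is invertible.

Both manifolds solve $2kPw_P+w^2=f$. If $DM(0)\delta=0$, their variations join into one solution $\xi\in\mathbb R^2\simeq\mathbb C$, bounded on $(0,1)$, of

$$
2P(1-P)\xi_P=\delta+A(P)\xi,\qquad
A=\begin{pmatrix}4P-2&2\Omega^*\\ 2dP-2\Omega^*&2P-2\end{pmatrix}. \tag{12}
$$

The singular points $0,1,\infty$ are regular. The exponents are $-1\pm i(\omega+d)$ at $P=0$ and $-\lambda_\pm/2$ at $P=1$. All have negative real parts, so the only bounded solution at either end point is the power-series solution.

Hence $\xi$ continues to an entire function with values in $\mathbb C^2$. It has polynomial growth, so it is a polynomial. If $\xi_n\ne0$ is its leading coefficient, the terms of order $P^{n+1}$ give $(A_P+2n)\xi_n=0$. But

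$$
\det(A_P+2n)=(2n+4)(2n+2)+8d^2>0.
$$

Thus $\xi=0$ and $\delta=0$, which proves the claim.

**(ii) A barrier above the plateau.** As in the phase-plane proof of the minimal Fisher–KPP speed, we use a slope halfway between the two positive eigenvalues. For $P\ge P_\delta$, define

$$
\hat k=\frac{P-P_\delta}2,\quad \hat Y=P\hat k^2,\quad \hat j=j_\delta+\int_{P_\delta}^P\frac{f_2}{2\hat k}\,dP,\quad D=f_1+\frac{\hat j^2}{P^2}-\hat Y_P .
$$

At $\delta=0$, put $b=(P-1)(\omega-dP)$. Then $P\Omega^*=\omega+b$, $\hat j=\omega-2b$ and $\omega b\le\nu P(P-1)$. Therefore

$$
D=\frac34(P-1)(3P-1)-\frac{6\omega b-3b^2}{P^2}\ \ge\ \frac32(1-4\nu)(P-1). \tag{13}
$$

If $d\le0$, then $f_2<0$ on $(1,\infty)$. If $d>0$, then $f_2<0$ on $(1,P_2)$, where $P_2=(\omega+d)/(2d)$.

If $\hat j$ has a zero in this interval, as it always does for $d\le0$, then $f_1=D+\hat Y_P>0$ at that zero. Otherwise we use (A3), which for $d>0$ states precisely that $f_1(P_2)>0$. Choosing $\bar P$ slightly below that zero, or slightly below $P_2$, we obtain

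$$
f_2<0,\quad \hat j>0,\quad D>0\quad\text{on }(P_\delta,\bar P],\qquad f_1(\bar P)>0. \tag{14}
$$

These inequalities persist for small $\delta$, because $f_2$ and $D$ have simple zeros at $P_\delta$.

Suppose a rising orbit has $Y>\hat Y$ and $j\ge\hat j$ somewhere in $(P_\delta,\bar P]$. Equation (4) gives $j_P>\hat j_P$ and $Y_P-\hat Y_P\ge D>0$, so both inequalities persist. *Such an orbit cannot peak at a power $\le\bar P$.*

**(iii) Shooting from the pulse center.** For $p\in(P_\delta,\bar P]$, follow the solution with $P(0)=p$, $w(0)=0$ backward in time. Call it a *cap* of duration $T(\delta,p)$ if $P(-T)=P_\delta$ and $k>0$ on $(-T,0)$. Otherwise put $T=\infty$. On a cap, $j>0$ for $-T\le t<0$, and we claim that

$$
j(-T)<j_\delta,\qquad k(-T)>0. \tag{15}
$$

Suppose that $j(-T)\ge j_\delta$. The orbit is not $N_\delta$, so at $P_\delta$ either $Y>0$, or $Y=0$ and $Y_P>0$. In both cases $Y>\hat Y$ just above $P_\delta$, and hence $j>\hat j$ there. This contradicts (ii). Finally, $k(-T)=0$ would give $k'(-T)=(j^2-j_\delta^2)/P_\delta^2<0$, which is impossible.

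Next, $T$ is continuous as a map into $(0,\infty]$. Indeed, $f_2j<0$ inside a cap, so $v=P'$ obeys $v''<Gv$ by (5). A nonnegative $v$ therefore has no double zero, even at $t=0$. Together with (15), this shows that caps persist under perturbation, with continuous $T$. It also shows that a limit of caps with bounded $T$ and limiting $p>P_\delta$ is a cap.

As $T\to\infty$, the state at $t=-T$ approaches $N_\delta$, uniformly for small $\delta$. These states are bounded by (4) and (15). A limit other than the plane wave would start an orbit with $k\ge0$, $j\ge0$ and $P\le\bar P$ for all later times. Its power would tend to a value above $P_\delta$. Then $j'=Pf_2$ would have a negative limit, contradicting $j\ge0$.

Now continue a long cap to $t<-T$. Near $N_0$ we have $G>0$, so $P<P_\delta$ implies $P^2f_1<-j_\delta^2$, as well as $f_2>0$. By (4) and (15), $j$ decreases and $Y$ increases as $P$ decreases. The orbit therefore leaves a fixed small neighborhood of $N_0$ with $k>0$.

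By hyperbolicity, its exit point approaches the lower branch of the stable manifold as $T\to\infty$. It then reaches $P=1/2$ monotonically, at a value $w=W(\delta,p)$ that depends continuously on $(\delta,p)$, and

$$
W(\delta,p)-W^s(\delta)\to0\quad\text{uniformly as }T\to\infty. \tag{16}
$$

**(iv) Matching at a prescribed energy.** At $\delta=0$, we have $P''(0)=2pf_1(p)\to-2\omega^2$ as $p\to1$. Hence $T(0,p_0)<\infty$ for some $p_0\in(1,\bar P)$.

Choose $\rho$ so small that on $|\delta|\le\rho$ the preceding steps apply, $T(\delta,p_0)$ is finite, and $M$ is a diffeomorphism onto its image. Then choose $T_0>\max_\delta T(\delta,p_0)$ so large that, whenever $T_0\le T<\infty$, the value $W$ is defined and

$$
|W-W^s|<\min_{|\delta|=\rho}|M|. \tag{17}
$$

Let $\mathcal E(\delta,p)$ be twice the integral of $P\,dt$ along the tail up to $P=1/2$ and along the continued cap from $1/2$ to $p$. Note that $\mathcal E\ge T$. Where $T=\infty$, set $W=W^s$ and $\mathcal E=\infty$.

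Let $\theta$ equal $0$ for $T\le T_0$, equal $1$ for $T\ge T_0+1$, and be linear in $T$ in between. The map

$$
\Phi=\bigl(M+\theta\,(W-W^s),\ \ \theta\arctan\mathcal E-\arctan E\bigr)
$$

is continuous on the cylinder $|\delta|\le\rho$, $p_0\le p\le\bar P$. Its last component is negative at $p_0$. It is positive at $\bar P$, where $P''(0)>0$ and hence $T=\infty$.

By these signs and (17), the linear homotopy from $\Phi$ to $(M,\ p-(p_0+\bar P)/2)$ has no zero on the boundary. So $\Phi$ has Brouwer degree $\pm1$ and vanishes somewhere.

At a zero, $\theta>0$ and $\mathcal E\ge E$. Since $\mathcal E$ is bounded on each compact set $T_0\le T\le T_1$, we have $T\to\infty$ as $E\to\infty$. For large $E$, therefore, $\theta=1$, $W=W^u$ and $\mathcal E=E$. The tail joins the cap, and even reflection gives the required DS. Moreover, $M=W^s-W\to0$ by (16), so $\delta\to0$.

**(v) Energy law.** Let $P(-L_0)=1/2$, and fix a ball of small radius $r$ around $N_0$. By (i), the DS enters the ball at a distance comparable to $|\delta|$ from the stable manifold of $N_\delta$.

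Its exit points accumulate on orbits in the unstable manifold of $N_0$ with $k\ge0$, and thus with $P>1$. After the exit, $j'$ is negative and bounded away from zero, so the peak follows within a bounded time. The time spent in the ball is therefore $L_0+O(1)$.

A limiting orbit cannot be tangent to the fast eigenvector. There $k\simeq\lambda_+(P-1)/2>\hat k$, and hence $j>\hat j$, so nearby DSs would violate (ii). It is thus tangent to the slow eigenvector.

In coordinates that straighten the stable manifold, the transverse components obey

$$
y'=[\operatorname{diag}(\lambda_-,\lambda_+)+O(r)]\,y.
$$

The cone $|y_+|\le|y_-|$ is backward invariant, and the DS lies in it a bounded time before its exit. Inside the cone, $(\ln|y_-|)'=\lambda_-+O(r)$. Letting $E\to\infty$ and then $r\to0$ gives

$$
\ln(1/|\delta|)=(\lambda_-+o(1))L_0. \tag{18}
$$

Hyperbolicity also gives, for some $c>0$ and $-L_0\le t\le0$,

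$$
|P-1|+|w-i\omega|=O\bigl(e^{ct}+e^{-c(t+L_0)}+|\delta|\bigr). \tag{19}
$$

Hence $E=2L_0+O(1)$. Restoring the energy unit $P_*/k_0=1/h$ yields (11) and completes the proof.

**Two examples.** In AGD, take

$$
(\alpha,\beta,\gamma,\kappa,\kappa\zeta,\chi)=(117,-54,60,540,410,0).
$$

Equations (7) and (8) give $h=k_0=1$, $\omega=-d=1/3$, $\nu=2/9$ and $\sigma_*=117>0$. So DSR occurs on a stable vacuum *without quintic SPM*. It persists for small $\chi$ of either sign.

In NGD, take $h=k_0=\beta=1$, $\alpha=1/d$ and $\omega=-1/(8d)$ with $d\gg1$. Conditions (A1)–(A3) hold, with $\gamma\simeq2d^2$, $\chi\simeq d^2$, $\kappa\simeq4d$, $\kappa\zeta\simeq3d$ and $\sigma_*\simeq d$. The criterion thus includes arbitrarily strong chirp.

## 4. Threshold of the quintic SPM in AGD

Let $\beta<0$ and $\gamma,\kappa,\zeta>0$. The parameters of Ref. [4] are

$$
C=\frac{\alpha\gamma}{\beta\kappa}<0,\qquad \tilde\chi=\frac{\chi}{\gamma\zeta},\qquad \Sigma=\frac{\zeta\sigma}{\kappa},\qquad \tilde q=\frac{\zeta q}{\gamma}.
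$$

The regime considered there is $\varepsilon=\kappa/\gamma\ll1$, with $\alpha/|\beta|=|C|\varepsilon$.

**Sharp threshold.** *Fix $C<0$ and $\tilde\chi$. There is $\varepsilon_0>0$ such that the following holds for $0<\varepsilon<\varepsilon_0$.*

*(a) If $\tilde\chi>3/4$ and $(C-8+9/\tilde\chi)(C-2+3/\tilde\chi)>0$, there is a DSR point with*

$$
\Sigma_*=\frac3{4\tilde\chi}\Bigl(1-\frac3{4\tilde\chi}\Bigr)+O(\varepsilon^2)>0. \tag{20}
$$

*This covers every $C\le-4$ when $\tilde\chi>3/4$, and every $C<0$ when $\tilde\chi\ge3/2$.*

*(b) If $\tilde\chi<3/4$, there is no DSR point with $\Sigma\ge0$.*

*(c) If $\tilde\chi>1$ and $C=-1/\tilde\chi$, there is no DSR point with $0\le\Sigma<\varepsilon_0$.*

Parts (b) and (c) concern all DSR points, including any unrelated to the exact front. They are proved in Appendix B.

To prove (a), measure $P$ in units of $1/\zeta$ and $t$ in units of $\sqrt{|\beta|\zeta/\gamma}$. Then

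$$
f=\frac{-\tilde q-P+\tilde\chi P^2-i\varepsilon(\Sigma-P+P^2)}{1+iC\varepsilon}, \tag{21}
$$

and every plane wave satisfies

$$
\Sigma=P-P^2+C\Omega^2,\qquad \tilde q=\Omega^2-P+\tilde\chi P^2. \tag{22}
$$

Expanding (7) and (8) gives $k_0>0$ and $P_*=3/(4\tilde\chi)+O(\varepsilon^2)$. Up to $O(\varepsilon^3)$,

$$
d=-\frac{3\varepsilon}4\Bigl(C+\frac1{\tilde\chi}\Bigr),\qquad
\omega=\frac\varepsilon4\Bigl(C-8+\frac9{\tilde\chi}\Bigr),\qquad
\omega-d=\varepsilon\Bigl(C-2+\frac3{\tilde\chi}\Bigr).
$$

Thus $\nu$ is positive and of order $\varepsilon^2$, which gives (A2). If $\omega d>0$, the left side of the last inequality in (A3) exceeds $3\nu$, while its right side is $O(\varepsilon^4)$. So (A3) holds, and (22) gives (20).

The value $3/4$ has a simple meaning. The limiting power $3\gamma/(4\chi)$ of the conservative flat-top soliton [13] must lie below $1/\zeta$, where the nonlinear gain changes sign. The plateau frequency of these DSs is $O(\varepsilon)$, and their edges are shaped by the amplitude curvature that the adiabatic theory omits.

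Part (c) corrects the locus of Ref. [4], which was inferred from a spectral wing proportional to $|\Omega|^{-3}$. For $\beta<0<\chi$, however, the adiabatic relation $|\beta|\Omega^2=q+\gamma P-\chi P^2$ bounds the instantaneous frequency, so the pulse does not reach that wing. In the exact equation, $1+C\tilde\chi=0$ means $d=0$. By (a), this line carries a resonance at the positive net loss (20).

## 5. Autocorrelation and two correlation scales

Consider the DSs of Sec. 3 in physical units, and put $L=E/(2P_*)$. Integrate $\Omega$ from the middle of a half-plateau, using (18) and (19). For a suitable constant phase $\varphi$, this gives

$$
\bigl\|u-\sqrt{P_*}\,e^{i\varphi-i\Omega_*|t|}\,\mathbf 1_{|t|<L}\bigr\|_{L^2}=O(1)\qquad(E\to\infty). \tag{23}
$$

In the autocorrelation of the model pulse in (23), the two halves contribute $P_*(L-|\tau|)_+e^{\pm i\Omega_*\tau}$. The cross term is at most $P_*/|\Omega_*|$ in modulus. By the Cauchy–Schwarz inequality, uniformly in $\tau$,

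$$
g^{(1)}(\tau)=\frac1E\int u(t+\tau)\bar u(t)\,dt=\Bigl(1-\frac{|\tau|}L\Bigr)_+\cos\Omega_*\tau+O(E^{-1/2}). \tag{24}
$$

The normalized spectrum therefore converges weakly to two equal lines at $\pm\Omega_*$. This agrees qualitatively with the two side maxima reported in Ref. [3].

Equation (24) contains a short scale $\pi/|\Omega_*|$, fixed by the coefficients, and a long scale $L$, proportional to the energy. Both are intrinsic to the pulse.

## 6. Conclusion

We have proved a closed-form DSR criterion for the full cubic–quintic CGLE, together with its energy law and coherence function. In weakly dissipative AGD, the threshold is $\tilde\chi=3/4$. At finite dissipation, quintic SPM is unnecessary.

The criterion decides, up to equality cases, whether the rest point of the exact front is a resonance. It does not locate resonances of other types, such as the adiabatic NGD resonance of the cubic-SPM model. The borderline value $\tilde\chi=3/4$, the interval of $C$ omitted in (a), multi-hump pulses and stability are not settled here.

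## Appendix A. Plateaus and necessity of the conditions

### A.1. Plateaus

Consider a DSR point with $f_2\not\equiv0$, and DSs $u_n$ approaching it. Both $u_n$ and $u_n''$ are bounded, so translates converge locally along subsequences. The rising edge is monotone and stays above a fixed level for a diverging time. Hence some translates of it converge to a plane wave $N$, with values $P_N>0$, $\Omega_N$ and $j_N$. We call any such $N$ a *plateau*.

Plane waves are isolated. Translating to the moment when $u_n$ enters a small ball around $N$ gives an *incoming orbit*. It is nonconstant, has $P'\ge0$ on the whole line, and tends to $N$ as $t\to+\infty$.

If $j_N\ne0$, then $u_n$ must leave the ball before its peak, where $j=0$. This gives an *outgoing orbit*, which emerges from $N$ with $P'\ge0$ and $P>P_N$.

**(P1)** *If $j_N\,\partial_Pf_2(P_N)\ne0$, all roots of (6) are real.*

Otherwise $N$ is a saddle-focus, since the roots have zero sum and nonzero product. Then $P-P_N$ changes sign on the incoming or the outgoing orbit, which is impossible.

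**(P2)** *$G(P_N)\ge0$.*

Suppose that $G(P_N)<0$. If $j_N=0$, then $f_1(P_N)=0$ and $f_1>0$ just below $P_N$. On the incoming orbit, $(\sqrt P)''=(f_1+\Omega^2)\sqrt P$ is then eventually positive, which prevents convergence.

Now let $j_N\ne0$, say $j_N>0$. By Sturm comparison in (5), a rising orbit near $P_N$ can satisfy $f_2j\le0$ only on intervals of bounded length. The incoming and outgoing orbits thus force $f_2>0$ on both sides of $P_N$. So $f_2$ is a positive multiple of $(P-P_N)^2$.

Along $u_n$, a positive $j$ can then decrease only during one bounded interval, on which $P=P_N+o(1)$ and $j'=o(1)$. It cannot fall from $j_N$ to zero, a contradiction.

### A.2. Converse of the resonance criterion

At the point (8), the tails of $u_n$ converge to the front, so $N_0$ is a plateau.

If $\nu>1/4$, this contradicts (P1). If $\nu<0$, then $f_2>0$ for all $P>1$. After the DS leaves $N_0$, its $j$ increases and cannot vanish at a peak.

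In the remaining case, $\omega>d>0$, $\nu\le1/4$ and $f_1(P_2)<0$. Put $\ell=P_2-1$ and $x=P_2-P$. The last two inequalities read

$$
2d^2\ell(1+2\ell)\le\tfrac14,\qquad \ell(2+3\ell)<d^2(1+\ell)^2 .
$$

Since $(1+2\ell)(2+3\ell)\ge2(1+\ell)^2$, they give $\ell<1/4$. We also have $\omega-d<1/2$. On $[1,P_2]$,

$$
G=4(1-6P+6P^2)-4\Omega^*(P)(\omega+d-2dP)\ge4-4\nu\ge3.
$$

Consequently, between the zeros of $f_2$,

$$
-P^2f_1>\tfrac32x,\qquad |f_2|\le x,\qquad x<\tfrac14,\qquad P<\tfrac54. \tag{25}
$$

These bounds also hold for $u_n$ with large $n$, if $x$ is measured from the perturbed upper zero.

The DS crosses the lower zero with $j\ge\omega-o(1)$. Its $j$ must first vanish at some $x_0\ge0$, where (25) gives $-Y_P>x/2$. Follow the DS backward from there. As long as $-Y_P\ge x/2$, Eq. (4) gives

$$
Y\ge\frac{x^2-x_0^2}4,\qquad -j_P\le\frac{x\sqrt P}{\sqrt{x^2-x_0^2}},\qquad j^2\le\frac54x^2\le\frac5{16}x.
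$$

In turn, these imply $-Y_P>19x/25$. The estimates therefore continue to the lower zero and give $\omega^2\le5\ell/16$ in the limit. But (25) gives $\omega^2=-f_1(1)>3\ell/2$, a contradiction.

## Appendix B. Absence of DSR at weak dissipation

We use the units of (21). Suppose that DSR points with $\Sigma\ge0$ exist along a sequence $\varepsilon\to0$. In cases (b) and (c), $f_2\not\equiv0$, because $\operatorname{Im}c_1\propto1+C$ and $\operatorname{Im}c_2\propto1+C\tilde\chi$.

By (22), the plateaus satisfy $P_N\le1$, and $\Omega_N,\Sigma,\tilde q$ are bounded. Pass to a subsequence on which they converge. Property (P2) implies $\partial_Pf_1(P_N)\ge0$, so in the limit

$$
2\tilde\chi P_N\ge1,\qquad G(P_N)=-4\tilde q-6P_N+8\tilde\chi P_N^2\ge0. \tag{26}
$$

### B.1. The case $\tilde\chi<3/4$

Here (26) gives $\tilde q<0$. The tails therefore converge to that of the real equation, on which

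$$
Y=P\bigl(-\tilde q-P/2+\tilde\chi P^2/3\bigr).
$$

This limiting tail must have $P'\ge0$ and $P\le1$ for all times. It must thus tend to a double zero of $Y$ in $(0,1]$. The only possible positive double zero is $3/(4\tilde\chi)>1$. This proves (b).

### B.2. The line $1+C\tilde\chi=0$

If (c) fails, we may also assume that $\Sigma\to0$. In the limit, (22) gives

$$
\Omega_N^2=\tilde\chi P_N(1-P_N),\qquad G(P_N)=2P_N(4\tilde\chi P_N-2\tilde\chi-1).
$$

In particular, $\tilde\chi P_N>3/4$.

For each $\varepsilon$, the function $f_2$ is linear and $j$ starts from zero. So $|j|$ increases along the incoming orbit, and $j_N\partial_Pf_2<0$. By (P1), the polynomial (6) factors as

$$
(\lambda+\mu)(\lambda^2-\mu\lambda+\eta\mu^2),\qquad \mu>0,\quad 0<\eta\le\tfrac14.
$$

The incoming orbit is thus the lower branch of a one-dimensional stable manifold. We show that this branch cannot be monotone.

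**Case $\lim G(P_N)>0$.** The branch converges to the strong stable manifold of the real equation. There $j$ is constant, and

$$
P'^2=4(P-P_N)^2\Bigl[\frac{\tilde\chi}3P^2+\Bigl(\frac{2\tilde\chi P_N}3-\frac12\Bigr)P-\Omega_N^2\Bigr].
$$

The bracket has a simple zero in $[0,P_N)$. So $P$ passes through a strict minimum, contradicting $P'\ge0$.

**Case $\lim G(P_N)=0$.** Now $\mu\to0$, $j_N$ has a nonzero limit, and $G_P(P_N)\to8\tilde\chi-2>0$. Put

$$
P=P_N-\frac{2\mu^2s}{G_P(P_N)},\qquad \tau=-\mu t.
$$

The identity $j^2=PP''/2-P'^2/4-P^2f_1$ shows that $j/j_N\to1$ smoothly on bounded sets of $(s,\dot s,\ddot s)$. Along a subsequence, Eq. (5) therefore converges to

$$
\dddot s=(1-\eta-2s)\dot s+\eta s,\qquad 0\le\eta\le\tfrac14. \tag{27}
$$

The incoming orbit converges to the solution with $s\sim e^\tau$ as $\tau\to-\infty$. This solution must have $\dot s\ge0$ throughout.

Put $R=\int_{-\infty}^\tau s\,d\tau'-s$. Then

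$$
\ddot s=s-s^2+\eta R,\qquad \ddot R+\dot R+\eta R=s^2.
$$

For $\eta\le1/4$, the second equation has a positive Green function, so $R>0$. Integrating the first equation gives

$$
\dot s^2=s^2-\tfrac23s^3+2\eta\int R\,ds.
$$

Hence $s$ reaches $3/2$, and until then $R\le3-3\sqrt{1-2s/3}-s$. Shift this moment to $\tau=0$. There $R\le3/2$ and $\int R\,ds\le3/8$, so $\dot s\le\sqrt3/4$ and $\ddot s\le-3/8$.

While $3/2\le s\le2$, Eq. (27) gives $\dddot s+2\dot s\le1/2$. Therefore, for $0\le\sqrt2\,\tau\le\pi/2$,

$$
\dot s\le\frac14+\frac{\sqrt3-1}4\cos\sqrt2\tau-\frac3{8\sqrt2}\sin\sqrt2\tau .
$$

Over this interval, $s$ gains at most $\sqrt3\pi/(8\sqrt2)<1/2$, so the bound applies throughout. At its end, $\dot s\le1/4-3/(8\sqrt2)<0$. This contradiction proves (c).
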